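# A short proof of the gradient Hölder estimate for axisymmetric oblique derivative problems on cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrecker proved an a priori $C^{1,\alpha}$ estimate, up to the vertex, for axisymmetric solutions of oblique derivative problems on a circular cone. We give a short proof whose only outside ingredient is the classical Schauder estimate for smooth boundaries. The main step is a Liouville theorem, which reduces to the fact that a bounded convex function on $\mathbb R$ is constant. The proof treats all directions of the oblique vector at once and gives an explicit $\alpha$. It also yields a regularity theorem whose angle threshold is sharp in dimension three.

## 1. Introduction

### Setting

Let $n\ge3$. For $x=(x',z)\in\mathbb R^n$ put $\rho=|x'|$ and $(z,\rho)=r(\cos\theta,\sin\theta)$. A function is *axisymmetric* if it depends only on $(z,\rho)$. Let
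$$\Omega=\{0<r<R,\ 0\le\theta<\theta_0\},\qquad 0<\theta_0<\pi .$$
Its boundary consists of the vertex $0$, a conical face, a spherical cap, and the *rim* $E$ where these two faces meet.

Let $\Sigma$ be either $\{0\}$ or $\{0\}\cup E$, and let $d_x=\operatorname{dist}(x,\Sigma)$. Define
$$\|w\|_{k,\alpha}^{(q)}=\sum_{i\le k}\sup_x d_x^{\max(i+q,0)}|D^iw(x)|+\sup_{x\ne y}\min(d_x,d_y)^{k+\alpha+q}\frac{|D^kw(x)-D^kw(y)|}{|x-y|^\alpha},$$
and abbreviate
$$\|\cdot\|_X=\|\cdot\|^{(-1-\alpha)}_{2,\alpha},\qquad \|\cdot\|_F=\|\cdot\|^{(1-\alpha)}_{0,\alpha},\qquad \|\cdot\|_G=\|\cdot\|^{(-\alpha)}_{1,\alpha}.$$
The $G$-norm is taken on each face separately, and $\|\cdot\|_0$ is the supremum norm. For either $\Sigma$, integrating the bound on $D^2u$ gives $\|u\|_{C^{1,\alpha}(\overline\Omega)}\le C\|u\|_X$.

We consider the operators
$$Lu=A^{ij}\partial_{ij}u+A^i\partial_iu+A^0u,\qquad Mu=\beta\cdot Du+\beta^0u$$
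under the hypotheses of [Sch]:

* **(H1)** The symmetric matrix $A=(A^{ij})$ has eigenvalues in $[\lambda,\Lambda]$, with $\lambda>0$. There is a modulus of continuity $\eta$ with $|A(x)-A(\bar x)|\le\eta(|x-\bar x|)$ for $\bar x\in\partial\Omega$. The matrix $A(0)$ is invariant under rotations about the axis.
* **(H2)** $\beta$ and $\beta^0$ are axisymmetric, and $\beta\cdot\nu\ge\kappa>0$ on both faces, where $\nu$ is the inner unit normal. The $(z,\rho)$-components of $\beta$ tend to $(\cos s,\sin s)$ at the vertex.
* **(H3)** The norms $\|A\|^{(0)}_{0,\alpha}$, $\|A^i\|_F$, $\|A^0\|_F$, $\|\beta\|_G$, $\|\beta^0\|_G$ are at most $N$. On the conical face, $\beta$ is measured through its $(z,\rho)$-components.

The estimate in question is
$$\|u\|_X\le C\big(\|Lu\|_F+\|Mu\|_G+\|u\|_0\big)\quad\text{for all axisymmetric }u\text{ with }\|u\|_X<\infty. \tag{1}$$

### Known results

The main theorem of Schrecker [Sch, Theorem 1.1, made precise in Theorems 3.1 and 3.5] is (1) with $\Sigma=\{0\}$ and $\alpha$ small, when either $\cos s\sin s>0$ or $|s|$ is small. He assumes that the limits $\beta_c,\beta_b$ of $\beta$ at the rim, from the cone and from the cap, satisfy
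$$\beta_b=\beta_c\qquad\text{or}\qquad \Big|\frac{\beta_b}{|\beta_b|}\pm\frac{\beta_c}{|\beta_c|}\Big|\ge\tilde\epsilon>0. \tag{2}$$

His proof solves two auxiliary problems using Lieberman's theory for Lipschitz domains [L87, L88]. It then derives boundary value problems for two first derivatives of the solution, and estimates them with Miller's barrier [Mi] and two comparison principles. Small $|s|$ needs a separate perturbation argument, and the estimate at the rim is quoted from [L88]. I know of no other proof in the literature.

The general theory of Kondrat'ev [K] and Maz'ya–Plamenevskii [MP] uses the Mellin transform to reduce weighted estimates at conical points to locating the spectrum of an operator pencil. For the behaviour of solutions of oblique problems at such points, see also [BB]. Recent regularity results for the Neumann problem on cones [APPP, EL] use eigenfunction expansions. None of these results is used below.

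### What is new

Put $\ell=\sqrt{\lambda/\Lambda}$ and
$$c_0=\frac{\ell^{\,n-1}}{\pi^2n}\,\sin^{n-2}\big(\max\{\theta_0,\pi/2\}\big).$$

Two angles describe the rim. Let $\Pi$ be the meridian half-plane $\{x_1>0,\ x_2=\dots=x_{n-1}=0\}$. Let $\hat A$ be the $2\times2$ restriction of $A$ to $\Pi$ at the point $E\cap\Pi$. The map $\hat A^{-1/2}$ sends the tangent quadrant of $\Omega\cap\Pi$ at this point to a sector of opening $\omega\in(0,\pi)$. Orient the plane so that this sector runs counterclockwise from the cone side to the cap side. Let $\phi$ be the angle from $\hat A^{-1/2}\beta_c$ to $\hat A^{-1/2}\beta_b$.

**Theorem 1.** *Assume (H1)–(H3), with $\theta_0$ in a compact interval $I\subset(0,\pi)$. Suppose that*
$$0<\alpha\le c_0|\cos s|,\qquad\text{or}\qquad \cos s=0\ \text{ and }\ 0<\alpha\le c_0, \tag{3}$$
*and that*
$$|\sin(\phi+\mu_E\,\omega)|\ge\delta>0,\qquad\text{where }\ \mu_E=\begin{cases}1+\alpha&\text{if }\Sigma=\{0\},\\ \alpha&\text{if }\Sigma=\{0\}\cup E.\end{cases} \tag{4}$$
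*Then (1) holds with $C=C(n,I,R,\alpha,\lambda,\Lambda,\eta,\kappa,N,\delta)$.*

**Corollary 2 (Schrecker's theorem).** *Assume (H1)–(H3) and $\cos s\neq0$.*

*(a) Let $\Sigma=\{0\}$. Then (1) holds for every $\alpha\le c_0|\cos s|$ with at most one exception, and hence for all sufficiently small $\alpha$. If $\beta_b=\beta_c$, there is no exception and one can take $\delta=\ell/2$.*

*(b) Let $\Sigma=\{0\}\cup E$ and assume (2). Then (1) holds for every $\alpha\le\min\{c_0|\cos s|,\ \ell\tilde\epsilon/(4\pi)\}$, and one can take $\delta=\ell\alpha$.*

This contains both of Schrecker's ranges of $s$. In his Theorem 3.5 one may take $|s|<\pi/3$, uniformly for $\theta_0\in I$. Part (a) is the estimate in his norms. Part (b) gives the $C^{1,\alpha}(\overline\Omega)$ bound with constants that depend on the rim only through $\tilde\epsilon$. The printed statement in [Sch] asserts both features at once, but this is not possible: §5 shows that the exception in (a) does occur.

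Estimate (1), here as in [Sch], assumes $\|u\|_X<\infty$. Its validity for all $s$ is therefore consistent with the non-$C^1$ solutions of [Sch, Theorem 1.2]. In §4 we also remove this assumption at the vertex, for a range of $s$ that includes $\cos s\sin s>0$ and small $|s|$.

Sections 2 and 3 contain the whole proof of Theorem 1 and Corollary 2. It uses no barrier, comparison principle, auxiliary problem or result about nonsmooth domains, and one argument handles both the vertex and the rim.

Deducing estimates from a Liouville theorem by blow-up is a standard method; see Simon [Si] and, for weighted spaces, [PR]. Convexity of the squared norm for symmetric evolution equations is also classical (see [AN]), as is the two-time Lagrange identity by which we prove it. The observation made here is that the *gradient* of an axisymmetric harmonic function solves such an equation in the variable $\log r$, whatever the oblique direction is.

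## 2. A Liouville theorem

**Lemma 3.** *Let $m\ge0$, $0<\omega<\pi$ and $\mu\in\mathbb R$. Let $V(z,\rho)$ be $C^2$ on the sector $\{r>0,\ 0\le\theta\le\omega\}$, and suppose that in its interior*
$$V_{zz}+V_{\rho\rho}+\frac m\rho V_\rho=0,\qquad |DV|\le Cr^\mu .$$
*Suppose that on each of the two bounding rays, $DV$ is orthogonal to a fixed nonzero vector. Then $DV=r^\mu(a(\theta),b(\theta))$, where, with $\sigma=\sin^m\theta$,*
$$a'=(\mu+m)b,\qquad(\sigma b)'=-\mu\sigma a. \tag{5}$$

*Proof.* Put $t=\log r$, so that $\partial_t=z\partial_z+\rho\partial_\rho$ and $\partial_\theta=z\partial_\rho-\rho\partial_z$. The equation gives
$$\partial_\theta V_z=\partial_tV_\rho+mV_\rho,\qquad \partial_\theta V_\rho=-\partial_tV_z-m\cot\theta\,V_\rho .$$
Hence the bounded field $U=(a,b)=r^{-\mu}(V_z,V_\rho)$ satisfies
$$a_\theta=b_t+(\mu+m)b,\qquad(\sigma b)_\theta=-\sigma(a_t+\mu a). \tag{6}$$
It remains to show that $U$ does not depend on $t$.

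Write $U=U(t,\theta)$ and $\tilde U=(\tilde a,\tilde b)=U(\tau,\theta)$. By (6),
$$\partial_\theta\big[\sigma(a\tilde b-\tilde ab)\big]=\sigma\,\big(U_t\cdot\tilde U-U\cdot\tilde U_\tau\big).$$
At $\theta=0$ and at $\theta=\omega$, the plane vectors $U$ and $\tilde U$ are orthogonal to the same nonzero vector. So $a\tilde b-\tilde ab=0$ there. Integrating in $\theta$, we find that
$$\Phi(t,\tau)=\int_0^\omega U\cdot\tilde U\,\sigma\,d\theta$$
satisfies $\Phi_t=\Phi_\tau$. Thus $\Phi(t,\tau)=H\big(\frac{t+\tau}2\big)$, where $H(t)=\Phi(t,t)$. Consequently
$$H(t)+H(\tau)-2H\Big(\frac{t+\tau}2\Big)=\int_0^\omega|U-\tilde U|^2\sigma\,d\theta\ \ge\ 0 .$$
The continuous function $H$ is therefore convex. It is bounded on $\mathbb R$, so it is constant. The last identity now gives $U=\tilde U$. ∎

We apply this to two *model problems*.

* **At the vertex:** $V$ is axisymmetric, $A^{ij}(0)\partial_{ij}V=0$ in the infinite cone $\{\theta<\theta_0\}$, and $V_z\cos s+V_\rho\sin s=0$ on its boundary.
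* **At the rim:** $\hat A^{ij}\partial_{ij}V=0$ in the tangent quadrant, with $\beta_c\cdot DV=0$ on the cone side and $\beta_b\cdot DV=0$ on the cap side.

In both cases $V$ is $C^2$ up to the boundary away from the corner, and $r$ denotes the distance to the corner.

**Lemma 4.** *A solution $V$ of a model problem is constant in each of these cases:*

*(i) at the vertex, if $|DV|\le Cr^\alpha$ and (3) holds;*

*(ii) at the rim, if $|DV|\le Cr^\mu$ and $\sin(\phi+\mu\omega)\ne0$.*

*Proof.* Change variables by $B=A(0)^{-1/2}$ or $B=\hat A^{-1/2}$. This turns the operator into the Laplacian and $\beta$ into $B\beta$. In the meridian plane, the ratio of the smaller singular value of $B$ to the larger is at least $\ell$. Hence
$$|\sin\angle(B\xi,B\xi')|=\frac{|\det B|\,|\xi\wedge\xi'|}{|B\xi|\,|B\xi'|}\ge\ell\,|\sin\angle(\xi,\xi')|. \tag{7}$$

(ii) Apply Lemma 3 with $m=0$. Then (5) reads $(a+ib)'=-i\mu(a+ib)$, so $DV$ turns through the angle $-\mu\omega$ from one side to the other. If $DV\neq0$, the boundary conditions force $\phi\equiv-\mu\omega \pmod\pi$, which is excluded.

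(i) Here $B$ is diagonal in $(z,\rho)$. It changes $\theta_0$ and $s$ into angles $\tilde\theta$ and $\tilde s$ in the same quadrants. By (7), $\sin\tilde\theta\ge\ell\sin\theta_0$ and $|\cos\tilde s|\ge\ell|\cos s|$. Since $V_\rho=0$ on the axis, Lemma 3 applies with $m=n-2$ and $\mu=\alpha$. It gives
$$a'=(\mu+m)b,\qquad b(\theta)=-\frac\mu{\sigma(\theta)}\int_0^\theta\sigma a,\qquad a(\tilde\theta)\cos\tilde s+b(\tilde\theta)\sin\tilde s=0. \tag{8}$$

Put
$$J(\theta)=\frac1{\sigma(\theta)}\int_0^\theta\sigma,\qquad \varepsilon=\alpha\sup_{(0,\tilde\theta]}J\ \le\ \frac{\pi\alpha}{\sin^m(\max\{\tilde\theta,\pi/2\})}.$$
By (3), either $\pi n\varepsilon\le|\cos\tilde s|$, or $\cos\tilde s=0$ and $\pi n\varepsilon\le1$.

If $a\equiv0$, then $b\equiv0$ and we are done. Otherwise normalise $\max|a|=1$. By (8), $|b|\le\varepsilon$ and $|a'|\le(n-1)\varepsilon$. Thus $|a|\ge1-\pi(n-1)\varepsilon>0$ throughout. If $\cos\tilde s\neq0$, then
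$$|a\cos\tilde s+b\sin\tilde s|\ge|\cos\tilde s|-\pi(n-1)\varepsilon-\varepsilon>0 .$$
If $\cos\tilde s=0$, then $b(\tilde\theta)\ne0$, because $a$ has one sign. Either way, the last equation in (8) fails. ∎

## 3. Proof of Theorem 1 and Corollary 2

We use the local Schauder estimate [GT, Theorem 6.2 and Lemma 6.29, after flattening the boundary]. Let $O$ be a bounded domain and $\Gamma$ a smooth, relatively open, possibly empty part of $\partial O$. Let $O'$ have compact closure in $O\cup\Gamma$. Then, for $w\in C^{2,\alpha}(O\cup\Gamma)$,
$$\|w\|_{C^{2,\alpha}(O')}\le C\big(\|w\|_{C^0(O)}+\|Lw\|_{C^\alpha(O)}+\|Mw\|_{C^{1,\alpha}(\Gamma)}\big). \tag{9}$$
The constant depends only on the dimension, $\alpha$, the ellipticity and obliqueness constants, the $C^\alpha$ norms of the coefficients of $L$, the $C^{1,\alpha}$ norms of those of $M$, and bounds for the geometry.

**Step 1: rescaling at a corner.** There are two corners $p$. At the vertex we work in $\mathbb R^n$. At the rim we work in $\Pi$, with $p=E\cap\Pi$. There $L$ acts on axisymmetric functions as a planar operator with principal matrix $A|_\Pi$. The additional term $\rho^{-1}\sum_{i=2}^{n-1}A^{ii}u_\rho$ is of first order and satisfies the bound in (H3) near $p$, with a larger constant. Near $E$, the norms of $u$ and of $u|_\Pi$ are comparable.

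In either case, move $p$ to the origin, write $r=|x|$, and work in $r<r_0$ for a small $r_0=r_0(I,R)\le1$. Put
$$k=1\ \text{ if }p\in\Sigma,\qquad k=2\ \text{ if }p\notin\Sigma,\qquad\gamma=k+\alpha .$$
Near $p$, the $C^{k,\alpha}$ norm of $u$ is at most $C\|u\|_X$. Let $T_p$ be the Taylor polynomial of $u$ of degree $k$ at $p$, and let $|T_p|$ be the sum of the absolute values of its coefficients. At the vertex, symmetry gives $T_p=u(0)+u_z(0)z$, which is axisymmetric. Set
$$v=u-T_p,\qquad Q_p=\sup_{r<r_0}r^{-\gamma}|v|\le C\|u\|_X,$$
$$K=\|Lu\|_F+\|Mu\|_G+\|u\|_0+\sum_p|T_p| .$$

By (H3), $\|Lv\|_F+\|Mv\|_G\le CK$ near $p$. Also $Mv$ vanishes at $p$. If $k=2$, so do $Lv$ and the tangential derivative $D(Mv)$. Hence
$$|Lv|+|D(Mv)|+r^{-1}|Mv|\le CKr^{\gamma-2},$$
and the $\alpha$-Hölder seminorms of $Lv$ and $D(Mv)$ on $\{t<r<r_0\}$ are at most $CKt^{\gamma-2-\alpha}$.

The function $v^t(x)=t^{-\gamma}v(tx)$ solves
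$$\begin{aligned}A^{ij}(tx)\partial_{ij}v^t+tA^i(tx)\partial_iv^t+t^2A^0(tx)v^t&=t^{2-\gamma}(Lv)(tx),\\ \beta(tx)\cdot Dv^t+t\beta^0(tx)v^t&=t^{1-\gamma}(Mv)(tx).\end{aligned} \tag{10}$$
Consider the part of the rescaled domain in a fixed annulus about $0$. There, for small $t$:

* the right sides of (10) are bounded by $CK$ in $C^\alpha$ and $C^{1,\alpha}$ respectively;
* the lower-order coefficients are $O(t^\alpha)$;
* estimate (9) applies with a constant independent of $t$.

**Step 2: $Q_p\le CK$.** Suppose not. Then there is a sequence of problems satisfying the hypotheses with the same constants, and of functions $u_j$, such that $Q_p=1$ and $K=K_j\to0$. The angles $\theta_0\in I$ and $s$ may vary with $j$.

Choose $x_j$ with $t_j=|x_j|<r_0$ and $|v_j(x_j)|\ge t_j^\gamma/2$. Since $|v_j|\le CK_j$, we have $t_j\to0$. The functions $V_j=v_j^{t_j}$ satisfy
$$|V_j|\le r^\gamma\quad\text{for }r<r_0/t_j,\qquad |V_j(x_j/t_j)|\ge\tfrac12 .$$

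Pass to a subsequence along which $\theta_0$, $A(p)$ and the limits of $\beta$ at $p$ converge. Conditions (3) and (4) are closed, so they hold in the limit. On each annulus, the rescaled domains converge smoothly to the limiting cone or quadrant. By (9) and the Arzelà–Ascoli theorem, a further subsequence of $V_j$ converges in $C^2$ on each annulus, up to the boundary. The limit $V$ is locally $C^{2,\alpha}$, is not identically zero, and satisfies $|V|\le r^\gamma$.

Letting $j\to\infty$ in (10) and using (H1)–(H3), we see that $V$ solves the model problem. Estimate (9), applied to the dilates $t^{-\gamma}V(tx)$, gives $|DV|\le Cr^{\gamma-1}$. Here $\gamma-1$ equals $\alpha$ at the vertex and $\mu_E$ at the rim. By Lemma 4, $V$ is constant. Since $|V|\le r^\gamma$, it is zero, a contradiction.

**Step 3: conclusion.** By (9) and (10),
$$\|v^t\|_{C^{2,\alpha}(\{1/2<r<2\})}\le C(Q_p+K)\qquad\text{for }t\le r_0/4. \tag{11}$$
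By Step 2, the right side is at most $CK$. Scaling back gives $|D^iv|\le CKr^{\gamma-i}$ near $p$ for $i\le2$. It also gives
$$|D^2v(x)-D^2v(y)|\le CK|x|^{k-2}|x-y|^\alpha$$
when $|x|\le|y|\le2|x|$. When $|y|>2|x|$, the same inequality follows from the pointwise bound on $D^2v$. These bounds control the $X$-norm of $u=v+T_p$ near $p$. Using (9) away from the corners, we obtain $\|u\|_X\le CK$.

It remains to remove $|T_p|$ from $K$. On $\Omega\cap\{r<t\}$, the polynomial $T_p=u-v$ is bounded by $\|u\|_0+Ct^\gamma\|u\|_X$. All norms on polynomials of degree at most $k$ are equivalent, so scaling gives
$$|T_p|\le Ct^{-k}\|u\|_0+Ct^\alpha\|u\|_X .$$
For a small fixed $t$ the last term can be absorbed, and (1) follows. ∎

**Proof of Corollary 2.** Only (4) needs checking. By (7), $\sin\omega\ge\ell$.

(a) Since $0<\omega<\pi$, the function $\sin(\phi+(1+\alpha)\omega)$ has at most one zero $\alpha\in(0,1)$. If $\beta_b=\beta_c$, then $\phi=0$, and $\sin((1+\alpha)\omega)\ge\ell-\pi c_0\ge\ell/2$.

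(b) If $\beta_b=\beta_c$, then $\sin(\alpha\omega)\ge\alpha\sin\omega\ge\ell\alpha$ by concavity. Otherwise (2) and (7) give $|\sin\phi|\ge\ell\tilde\epsilon/2$. Then $|\sin(\phi+\alpha\omega)|\ge\ell\tilde\epsilon/2-\pi\alpha\ge\ell\alpha$. ∎

## 4. A complement: regularity at the vertex

Let $\tilde\theta$, $\tilde s$ and $J$ be as in the proof of Lemma 4. If $A(0)$ is the identity, then $\tilde\theta=\theta_0$ and $\tilde s=s$.

**Theorem 5.** *Assume (H1)–(H3), $0<\alpha\le c_0|\cos s|$, and*
$$\tan\tilde s\ge-1/J(\tilde\theta). \tag{12}$$
*Near the vertex, let $u$ be axisymmetric and locally $C^{2,\alpha}$ in $\overline\Omega\setminus\{0\}$, with $\|Lu\|_F+\|Mu\|_G<\infty$. Suppose that $u-u(0)=O(r^\epsilon)$ for some $\epsilon>0$. Then $u$ has finite $X$-norm near the vertex. In particular, it is $C^{1,\alpha}$ there.*

For $n=3$, condition (12) reads $\tan\tilde s\ge-\cot(\tilde\theta/2)$. When the opposite strict inequality holds, the computation in [Sch, §6] gives a solution of the model problem that is homogeneous of a degree in $(0,1)$. So the threshold is sharp.

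*Proof.* Put $v=u-u(0)-cz$, with $c$ chosen so that $Mv\to0$ at the vertex. This is possible because $\cos s\ne0$. The bounds on the right sides of (10) then hold with $\gamma=1+\alpha$ and some finite $K$. By (11), it suffices to show that $v=O(r^\gamma)$.

Suppose not, and let $\gamma_*\in(0,\gamma]$ be the supremum of the exponents $\gamma'$ with $v=O(r^{\gamma'})$. Choose $\gamma_j^-<\gamma_j^+\le\gamma$, both tending to $\gamma_*$, such that $v$ is $O(r^{\gamma_j^-})$ but not $O(r^{\gamma_j^+})$. Put
$$w_j(r)=r^{\gamma_j^+}+\epsilon_jr^{\gamma_j^-},\qquad N_j=\sup_{r<r_0}|v|/w_j<\infty,$$
with $\epsilon_j>0$ so small that $N_j\ge j$.

Choose $x_j$ with $t_j=|x_j|<r_0$ and $|v(x_j)|\ge N_jw_j(t_j)/2$. Since $v$ is bounded and $w_j(t_j)\ge t_j^\gamma$, we have $t_j\to0$. The function
$$V_j(x)=\frac{v(t_jx)}{N_jw_j(t_j)}$$
is $v^{t_j}$ multiplied by a positive number at most $1/j$. It satisfies $|V_j|\le\max(r^{\gamma_j^-},r^{\gamma_j^+})$ for $r<r_0/t_j$, and $|V_j(x_j/t_j)|\ge1/2$. As in Step 2, a subsequence converges to a nonconstant solution $V$ of the model problem with
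$$|DV|\le Cr^\mu,\qquad\mu=\gamma_*-1\in(-1,\alpha].$$

Lemma 4(i), with $\mu$ in place of $\alpha$, excludes $\mu>0$. So $-1<\mu\le0$, and Lemma 3 gives (8). The first two equations of (8) form a linear Volterra equation for $a$ with a bounded nonnegative kernel. Thus $a(0)\neq0$, since otherwise $DV=0$. Normalise $a(0)=1$. Then $a$ is positive and nondecreasing, and therefore $0\le b(\tilde\theta)<J(\tilde\theta)a(\tilde\theta)$. By (12), $a(\tilde\theta)+b(\tilde\theta)\tan\tilde s>0$. This contradicts the last equation of (8). ∎

## 5. Remarks on the statement in [Sch]

**The exception at the rim occurs.** Theorem 3.1 of [Sch] takes $\Sigma=\{0\}$ and lets the range of $\alpha$ depend on the rim only through $\tilde\epsilon$. However, the estimates of [L88] quoted for the rim are weighted there, as in Corollary 2(b). Without that weight, (1) can fail for arbitrarily small $\alpha$ with $\theta_0$, $s$ and $\tilde\epsilon$ fixed.

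To see this, take $L=\Delta$, $\beta^0=0$, and $\beta=(\cos s,\sin s)$ on the cone. Then $\omega=\pi/2$. On the cap near $E$, let $\beta$ have constant $(z,\rho)$-components $\beta_b$, with $\phi\equiv-(1+\alpha)\pi/2\pmod\pi$. For small $\alpha$, $\beta_b$ is nearly perpendicular to $\beta_c$. It is therefore oblique to the cap, and (2) holds with $\tilde\epsilon=1$. Choose its sign to point inward, and extend it smoothly and obliquely over the cap.

Use polar coordinates $(r,\theta)$ in $\Pi$ centred at the rim. For a suitable $c$, the function $h=r^{2+\alpha}\cos((2+\alpha)\theta+c)$ solves the model problem. Take $\psi\in C_c^\infty((-4,-1))$ equal to $1$ on $[-3,-2]$, and put
$$u_j=h\,\psi(j^{-1}\log r).$$
For large $j$ these define smooth axisymmetric functions on $\overline\Omega$. By scaling, the $\alpha$-Hölder seminorm of $D^2u_j$ is bounded below by a positive constant.

Each term of $Lu_j$ and $Mu_j$ is of one of two kinds. Either a derivative falls on $\psi$, which gives a factor $1/j$. Or the term comes from $(n-2)\rho^{-1}\partial_\rho$ or from the curvature of the cap, which gives an extra factor $O(r)=O(e^{-j})$. Hence the right side of (1) is $O(1/j)$, and (1) fails.

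**Constants.** We display the dependence on $n$, $\Lambda/\lambda$ and $\kappa$, which is partly implicit in [Sch]. Our $C$ is locally uniform in $\alpha>0$, because the constant in (9) is, and $\alpha$ may be allowed to vary in Step 2. The last sentence of [Sch, Theorem 3.5] has to be read in this local sense. A constant bounded as $\alpha\to0$ would give $\|D^2u\|_0\le C(\|\Delta u\|_0+\|u\|_0)$ for smooth axisymmetric $u$ supported in an interior ball, which is false.

**The pole of the cap.** In [Sch], the norms of $\beta$ and $\beta^0$ on the cap are those of their meridian profiles, and $\beta$ is continuous on the cap. At the pole $x_*$ this is slightly weaker than (H3), but (9) still holds there for axisymmetric $w$ with $Mw\in C^{1,\alpha}$. Apply (9) with the constant axial vector $\beta(x_*)$, and absorb the error $Mw-\beta(x_*)\cdot Dw$ by the usual freezing of coefficients. This error is an axisymmetric $C^{1,\alpha}$ function on the cap, so its norm is comparable to that of its profile. Only the profiles of the coefficients therefore enter.
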